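# Capacities of scalar signed Riesz kernels without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mateu, Prat and Verdera showed that the capacity of the kernel $x/|x|^2$ in $\mathbb R^n$ is determined by $n-1$ of its components, provided a linear growth condition is imposed on the distributions. We remove the growth condition. More generally, we characterize the capacity of any nonempty set of components by positive measures and curvature. In particular, the capacity of a single kernel $x_i/|x|^2$ is semiadditive in every dimension, as they conjectured.

## 1. Introduction

Let $n\ge2$, let $V\ne\{0\}$ be a subspace of $\mathbb R^n$, and let $P$ be the orthogonal projection onto $V$. Put $K(x)=Px/|x|^2$ and $RT=K*T$. For compact $E$ define
$$\kappa_V(E)=\sup\{|T(1)|:\ T\text{ a real distribution supported on }E,\ \|RT\|_\infty\le1\}.$$
Define $\kappa_V^+$ in the same way using positive measures. No growth condition is imposed. In the notation of [MPV], $\kappa_{\mathbb R^n}=\Gamma$ and $\kappa_{\mathbb Re_i}=\kappa_i$.

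The best previous results known to me are the following.

* In the plane, all these capacities are comparable to analytic capacity, by Tolsa's theorem [T2] and a conformal mapping argument (see [MPV]).
* The full vector capacity $\Gamma$ is semiadditive in all dimensions (Prat [Pr]).
* Mateu, Prat and Verdera [MPV] proved $\kappa_{e_k^\perp}\approx\Gamma$ when the distributions in the definition of $\kappa_{e_k^\perp}$ are also required to have linear growth. They showed that this growth is not automatic.
* Chousionis, Mateu, Prat and Tolsa [CMPT] proved $\kappa^+_{e_k^\perp}\approx\Gamma$. They state the case of general distributions as an open question.

For $n\ge3$, [MPV] also conjectures that $\kappa_i$ is semiadditive, and asks whether it is bounded by the Hausdorff content $\mathcal H^1_\infty$. We settle these three questions.

For distinct $x,y,z$, put $a=y-x$ and $b=z-y$. Melnikov's symmetrization [Me], as computed in [MPV, §3], gives
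$$
\begin{aligned}
p(x,y,z)&:=K(x-y)\cdot K(x-z)+K(y-x)\cdot K(y-z)+K(z-x)\cdot K(z-y)\\
&=\frac{|Pa\otimes b-Pb\otimes a|^2}{|a|^2|b|^2|a+b|^2}.
\end{aligned}\tag{1.1}
$$
Set $p=0$ when two points coincide, and $p(\mu)=\iiint p\,d\mu\,d\mu\,d\mu$. Define
$$\mathcal C_V(E)=\sup\{\|\mu\|:\ \mu\ge0,\ \operatorname{supp}\mu\subset E,\ \mu(B(x,r))\le r\ \ \forall x,r,\ \ p(\mu)\le\|\mu\|\}.$$

**Theorem.** For every nonzero subspace $V$ and every compact $E\subset\mathbb R^n$,
$$\kappa_V(E)\approx\kappa_V^+(E)\approx\mathcal C_V(E),$$
with constants depending only on $n$.

**Corollary.**

1. If $\dim V=n-1$, then $\kappa_V\approx\Gamma$. Thus the theorem of [MPV] holds without its growth hypothesis.
2. For every $V$, and compact sets with $E\subset\bigcup_{j\ge1}E_j$, we have $\kappa_V(E)\le C\sum_j\kappa_V(E_j)$.
3. For every $V$, $\kappa_V(E)\le C\mathcal H^1_\infty(E)$.
4. If $\dim V\le n-2$, there is a compact $E$ with $\kappa_V(E)>0=\Gamma(E)$.

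The proof uses Verdera's curvature potential [Ve], Tolsa's extremal measures [T1, T2], and a version of the induction on scales of [MTV, T2]. It has two further ingredients. A density increment argument (§§3–4) replaces the $T(b)$ theorem. An analysis of the thin tubes on which linear growth can fail (§§5–7) replaces the growth hypothesis.

## 2. Preliminaries and reduction

Constants $C,c>0$ depend only on $n$ unless they carry a subscript. After a rotation, $e_1\in V$, and we write $x=(x_1,x')$. Balls are open, and $B'$ denotes a ball in $\mathbb R^{n-1}$. For $B=B(x,r)$ put
$$\|\psi\|_B=\max_{0\le k\le n}r^k\sup_B|\nabla^k\psi|,\qquad \mathcal A(B)=\{\psi\in C_c^\infty(B):\|\psi\|_B\le1\}.$$
Fix a radial $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $\chi_B=\chi((\cdot-x)/r)$. We use the same notation in $\mathbb R^{n-1}$. Let $\phi_r$ be a standard nonnegative radial mollifier supported in $B(0,r)$.

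If $d>0$ is $10^{-3}$-Lipschitz, Whitney's construction gives a *partition at scale $d$*. This is a partition of unity $0\le\psi_j\in C\mathcal A(B_j)$, with $B_j=B(x_j,d(x_j))$, such that the balls $100B_j$ have bounded overlap.

### Quoted results

**(F1)** Let $\sigma$ be a finite positive measure in the plane and let $c(x,y,z)$ be Menger curvature. On any Lipschitz graph of slope at most 1, the set where
$$\sup_r\frac{\sigma(B(x,r))}r+\Big(\iint c(x,y,z)^2\,d\sigma(y)\,d\sigma(z)\Big)^{1/2}>\lambda$$
has length at most $C\|\sigma\|/\lambda$. This combines [T1, Theorem 3.3] with the bound $\gamma_+(F)\ge c\mathcal H^1(F)$ for compact subsets of such graphs; see [T3, Chapter 4].

**(F2)** If $a:\mathbb R\to\mathbb R^{n-1}$ has Lipschitz constant $\beta\le c$, the maximal singular integral with kernel
$$\frac{t-v}{(t-v)^2+|a(t)-a(v)|^2}-\frac1{t-v}$$
has norm at most $C\beta$ on $L^2(\mathbb R)$. This follows from the commutator estimates of [Ca, CMM] and Cotlar's inequality.

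**(F3)** Suppose $\mu\ge0$ has compact support, $\mu(B(x,r))\le r$ for all balls, and $p(\mu|_F)\le2\mu(F)$ for all Borel $F$. Then there is $0\le b\le1$ with $\int b\,d\mu\ge c\|\mu\|$ and $\|R(b\mu)\|_\infty\le C$. This is the standard combination of the identity of [MV], the $T(1)$ theorem [NTV], and Davie–Øksendal duality for several operators [MP, Lemma 4.2]; see [MPV, §§2, 3, 4.3].

### Consequences of a bounded potential

Put $K^r=P\nabla\big(\chi(x/r)\log(|x|/r)\big)$. This kernel is odd, is supported in $B(0,r)$, and equals $K$ on $B(0,r/2)$.

**Lemma 1.** Let $T\in C_c^\infty$.

(a) $\|K^r*T\|_\infty\le C\|RT\|_\infty$.

(b) If $\psi\in\mathcal A(B(x,r))$ and $\int\psi\,dx_1\equiv0$, then $|T(\psi)|\le Cr\|RT\|_\infty$.

*Proof.* By scaling take $r=1$. The Fourier transform of $K$ is a multiple of $P\xi/|\xi|^n$. So if $|\xi|^n\hat f$ is the Fourier transform of a finite measure $\sigma$, then $P\nabla f*T$ is a fixed multiple of $\sigma*RT$. Functions in the Sobolev space $H^n$ are Fourier transforms of $L^1$ functions.

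For $f\in\mathcal A(B(0,1))$, the function $|\xi|^n\hat f$ has bounded $H^n$ norm. Taking $f=\frac12\int_{-\infty}^{x_1}\psi$ gives (b).

For $f=\chi\log|x|$, the transform $\hat f$ is smooth, and for $|\xi|>1$ it is a multiple of $|\xi|^{-n}$ plus a Schwartz function. Hence $|\xi|^n\hat f$ is a constant plus an $H^n$ function. This gives (a). ∎

### The curvature potential

Let $q=\sqrt p$. The tensor in the numerator of (1.1) is affine in $x$, with gradient $O(|y-z|)$. Its norm is at most $C$ times the area of the triangle. Therefore
$$q\le\frac C{\operatorname{diam}\{x,y,z\}},\qquad|\nabla_xq|\le\frac C{|x-y||x-z|}.\tag{2.1}$$
For real, bounded, compactly supported $h$, Fubini's theorem gives
$$p(h)=3\int|Rh|^2h.\tag{2.2}$$

For a finite measure $\sigma\ge0$ define
$$M_\sigma(x,r)=\sup_{t\ge r}\frac{\sigma(B(x,t))}t,\qquad q_\sigma(x,r)^2=\iint_{|y-x|,|z-x|\ge r}p(x,y,z)\,d\sigma(y)\,d\sigma(z).$$
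Put $U_\sigma=M_\sigma+q_\sigma$. We write $U_\sigma(B)=U_\sigma(x,r)$ for $B=B(x,r)$, and we omit $r$ to denote the limit as $r\downarrow0$. These quantities are monotone and homogeneous of degree one in $\sigma$. The functions $q_\sigma(x)$ and $U_\sigma(x)$ are lower semicontinuous.

**Lemma 2.**

(U1) $U_\sigma(x,r)\le C\|\sigma\|/r$.

(U2) If $A\ge1$, $|x-\tilde x|\le Ar$ and $\tilde r\ge r/A$, then $U_\sigma(\tilde x,\tilde r)\le CA^2U_\sigma(x,r)$.

(U3) $U_\sigma(x,t)\le U_{\sigma|B(x,r)}(x,t)+CU_\sigma(x,r)$ for all $t\ge0$.

(U4) If $\Phi(t)=(t,a(t))$ and $\operatorname{Lip}a\le c$, then $|\{t:U_\sigma(\Phi(t))>\lambda\}|\le C\|\sigma\|/\lambda$.

*Proof.* (U1) follows from (2.1). We have $\int_{|z-x|\ge r}|z-x|^{-2}d\sigma\le CM_\sigma(x,r)/r$. So pairs with exactly one point in $B(x,r)$ contribute at most $CM_\sigma(x,r)^2$ to $q_\sigma^2$. This gives (U3).

In (U2) the bound for $M_\sigma$ is clear. For $q_\sigma$, split $\sigma$ at $B(x,2Ar)$. Pairs inside are handled by (U1), and mixed pairs as above. For pairs outside, the gradient bound in (2.1) shows that replacing $\tilde x$ by $x$ costs at most $CM_\sigma(x,r)$.

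For (U4), use orthonormal coordinates in which all coordinates of $e_1$ are equal. Let $\pi_{ij}$ be the projections onto the coordinate planes. By (1.1),
$$p(x,y,z)\le\tfrac12\sum_{i<j}c(\pi_{ij}x,\pi_{ij}y,\pi_{ij}z)^2.$$
Each $\pi_{ij}\Phi$ is a bilipschitz parametrization of a Lipschitz graph of small slope. Apply (F1) to the projections of $\sigma$. ∎

For bounded $F$ put
$$\operatorname{cap}F=\inf\{\|\sigma\|:U_\sigma>1\text{ on }F\}.$$
The next lemma is Tolsa's variational argument [T1, T2], adapted to $p$.

**Lemma 3.** For compact $E$, $\operatorname{cap}E\le C\,\mathcal C_V(E)$.

*Proof.* Take the cubes $Q$ of a grid of side $h$ that meet $E$. Maximize $\|\mu\|-p(\mu)$ over measures $\mu=\sum c_Q1_Q\,dx$ with $c_Q\ge0$ and $\mu(B(x,r))\le r$ for all balls. A maximizer $\mu=\mu_h$ satisfies $p(\mu)\le\|\mu\|$.

Suppose $U_\mu\le\frac14$ throughout some $Q$. Then $\mu+t1_Q\,dx$ is admissible for small $t>0$. The derivative of the functional at $t=0$ is $|Q|-3\int_Qq_\mu^2>0$, a contradiction. So $U_\mu(x)>\frac14$ for some $x\in Q$.

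The density of $\mu$ on $B(x,h)$ is at most $Ch^{1-n}M_\mu(x,h)$. Since $p\le C|x-y|^{-1}|x-z|^{-1}$, (U3) gives $U_\mu(x)\le CU_\mu(x,h)$. By (U2), $U_\mu\ge c$ on all of $Q$. Hence $\operatorname{cap}E\le C\|\mu_h\|$.

As $p$ is lower semicontinuous, any weak limit of $\mu_h$ as $h\to0$ is admissible for $\mathcal C_V(E)$. ∎

**Proposition 4.** If $T\in C_c^\infty$ is real and $\|RT\|_\infty\le1$, then $|T(1)|\le C\operatorname{cap}(\operatorname{supp}T)$.

*Proof of the Theorem, assuming Proposition 4.* Let $T$ be admissible for $\kappa_V(E)$ and let $U_\sigma>1$ on $E$. The set $\{U_\sigma>1\}$ is open, so it contains $\operatorname{supp}(T*\phi_r)$ for small $r$. Thus
$$\kappa_V^+(E)\le\kappa_V(E)\le C\operatorname{cap}E\le C\,\mathcal C_V(E).$$
If $\mu$ is admissible for $\mathcal C_V(E)$, the compact set $F=\{x\in E:q_\mu(x)^2\le2\}$ carries at least half its mass. Applying (F3) to $\mu|_F$ gives $\mathcal C_V(E)\le C\kappa_V^+(E)$. ∎

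*Proof of the Corollary.* If $\dim V=n-1$, then (1.1) gives $p_V\le p_{\mathbb R^n}\le2p_V$, which proves 1. With $\mu,F$ as above, $2^{-1/2}\mu|_{F\cap E_j}$ is admissible for $\mathcal C_V(E_j)$, which proves 2. The growth condition in $\mathcal C_V$ gives 3.

For 4, let $E$ be the four-corner Cantor set in a plane contained in $V^\perp$. Then $p_V=0$ on $E^3$, so $\mathcal C_V(E)>0$. On the other hand $p_{\mathbb R^n}=c^2/2$, and $E$ has zero analytic capacity. By [Me] it carries no nonzero measure with linear growth and finite curvature, so $\Gamma(E)=0$. ∎

The rest of the paper proves Proposition 4.

## 3. A curvature lemma

The following lemma says that a distribution close to a positive measure with large potential $U$ cannot have a small Riesz transform.

**Lemma 5.** There is $\eta=\eta(n)>0$ for which no nonzero finite measure $\mu\ge0$ of compact support and real $S\in C_c^\infty$ satisfy all of the following.

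(a) $U_\mu>1$ on $\operatorname{supp}S$, and $S(1)\ge(1-\eta)\|\mu\|$.

For every $B=B(x,r)$ with $r\le\|\mu\|/\eta$ and $U_\mu(B)\le1/\eta$, and every $\psi\in\mathcal A(B)$:

(b) $|S(\psi)|\le\mu(\psi)+\eta\mu(20B)$ if $\psi\ge0$;

(c) $|\phi_r*RS(x)|\le\eta$ and $|S(\psi)-S(\psi(\cdot-10re_1))|\le\eta r$.

*Proof.* Suppose such pairs exist with $\eta\to0$. By scaling, $\|\mu\|=1$. Fix a small $\varepsilon>0$. In this proof, $o(1)$ refers to $\eta\to0$ with $\varepsilon$ fixed.

**Step 1: a stopping scale.** Put
$$\delta_*(x)=\sup\{r-|x-y|:U_\mu(y,r)>1\}.$$
This function is 1-Lipschitz, at most $C$, and positive on $\operatorname{supp}S$. Let $\delta=\max(\delta_*,\min_{\operatorname{supp}S}\delta_*)$. Then $U_\mu(x,2\delta(x))\le1$ everywhere. Applying (U2) to a nearly optimal $(y,r)$ shows that $U_\mu(x,\delta(x))\ge c$ on $\operatorname{supp}S$.

Whitney regularization gives a smooth $d\approx\varepsilon\delta$ with $|\nabla^kd|\le C\varepsilon d^{1-k}$ for $1\le k\le n$. Put
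$$W(x)=U_\mu(x,d(x)),\qquad M(x)=M_\mu(x,d(x)),\qquad Y=\int M^2d\mu.$$
Then $W\le C\varepsilon^{-2}$. For small $\eta$, (b) and (c) therefore apply to all the balls used below.

Take a partition at scale $d$. Each $\psi\in\mathcal A(B_j)$ is the difference of the nonnegative functions $\psi+\chi_{2B_j}$ and $\chi_{2B_j}$. So (b) gives, for smooth $F$,
$$|S(F)|\le C\sum_{B_j\cap\operatorname{supp}S\ne\emptyset}\|F\|_{B_j}\,\mu(40B_j).\tag{3.1}$$
On these balls $40B_j$ we have $W\ge c$, by (U2). Taking $F=1$ gives
$$\int W^2d\mu\ge c,\tag{3.2}$$
with $c$ independent of $\varepsilon$.

Put $\ell_{xy}=|x-y|+d(x)+d(y)$ and $J(x)=\int d(y)\ell_{xy}^{-2}\,d\mu(y)$. Let $\mathcal M_\mu$ be the centred maximal operator, which is bounded on $L^2(\mu)$. Summing over annuli gives
$$\int d(y)\ell_{xy}^{-2}|f(x)|\,d\mu(x)\le CM(y)\,\mathcal M_\mu f(y).\tag{3.3}$$
By duality, $\int J^2d\mu\le CY$.

**Step 2: smoothing.** Define
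$$m(x)=\int\phi_{d(y)}(x-y)\,d\mu(y),\qquad h(x)=\int\phi_{d(y)}(x-y)S(y)\,dy.$$
Define $\tilde m$ like $m$, with $\phi_1$ replaced by the normalized indicator of $B(0,100)$. Then $m\le C\tilde m$.

The function $y\mapsto d(x)^n\phi_{d(y)}(x-y)$ is nonnegative and belongs to $C\mathcal A(B(x,2d(x)))$. Thus (b) gives $|h|\le m+C\eta\tilde m$. Together with (a), this yields $\|m-h\|_1\le C\eta$.

Let $f$ be $m$ or $\tilde m$. It is obtained from $\mu$ by moving each point $y$ to a random point $y^*\in B(y,100d(y))$, whose density is at most $Cd(y)^{-n}$. Let $q_0(x,y,z)=q(x,y,z)$ if $|x-y|,|x-z|\ge d(x)$, and $q_0=0$ otherwise. For any fixed $x^*\in B(x,100d(x))$ and independent $y^*,z^*$, we claim
$$\mathbb E|q(x^*,y^*,z^*)-q_0(x,y,z)|^2\le C\Big(\frac{d(x)}{\ell_{xy}\ell_{xz}}+\frac{d(y)}{\ell_{xy}\ell_{yz}}+\frac{d(z)}{\ell_{xz}\ell_{yz}}\Big)^2.$$

If $|x-y|\ge400(d(x)+d(y))$, and likewise for the other two pairs, this is the gradient bound in (2.1). Otherwise the bracket is at least $c/\ell$, where $\ell=\max(\ell_{xy},\ell_{xz},\ell_{yz})$. Always $q_0\le C/\ell$. If the diameter of the triple exceeds $400$ times the largest of the three values of $d$, then also $q(x^*,y^*,z^*)\le C/\ell$. If not, all three values are comparable to $\ell$, and
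$$\mathbb Eq^2\le C\,\mathbb E\big(|x^*-y^*|^{-1}|x^*-z^*|^{-1}\big)\le C\ell^{-2}.$$
This proves the claim.

Integrating in $y,z$ and using (3.3), we get
$$|q_f(x^*)-q_\mu(x,d(x))|^2\le CM(x)^2+C\int\frac{d(y)M(y)}{\ell_{xy}^2}\,d\mu(y).$$
For $f=m$, averaging in $x^*$ and integrating in $x$ gives
$$\int W^2d\mu\le Cp(m)+CY.\tag{3.4}$$
For $f=\tilde m$ we obtain $q_{\tilde m}(x^*)^2\le C_\varepsilon(1+J(x))$, so $\int q_{\tilde m}^4\tilde m\le C_\varepsilon$. Since $p\ge0$ and $m,|h|\le C\tilde m$, Cauchy–Schwarz gives
$$|p(m)-p(h)|\le C\int q_{\tilde m}^2|m-h|\le C_\varepsilon\|m-h\|_1^{1/2}=o(1).\tag{3.5}$$

**Step 3: an upper bound for $p(m)$.** Let $K_t=K*\phi_t$. Then
$$Rh(x)=\phi_{d(x)}*RS(x)+S(F_x),\qquad F_x(y)=(K_{d(y)}-K_{d(x)})(x-y).$$
We have $|\partial_t^j\nabla^kK_t(z)|\le C(t+|z|)^{-1-j-k}$. Since $\phi_1$ is even, we also have $|\partial_t\nabla^kK_t(z)|\le Ct(t+|z|)^{-3-k}$. Each term in $\nabla^kF_x$ involves either the difference $d(y)-d(x)$ or a derivative of $d$. Hence
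$$d(y)^k|\nabla^kF_x(y)|\le C\varepsilon\,(d(x)+d(y))\,\ell_{xy}^{-2}\qquad(0\le k\le n).$$
By (c) and (3.1), $|Rh(x^*)|\le\eta+C\varepsilon(M(x)+J(x))$ for $x^*\in B(x,100d(x))$. Now (2.2) and (3.5) give
$$p(m)\le C\varepsilon^2Y+o(1).\tag{3.6}$$

**Step 4: high density forces curvature.** For fixed $\lambda\ge\varepsilon$ we show that
$$\lambda^2\mu\{M>\lambda\}\le Cp(m)+o(1).\tag{3.7}$$
At each $x$ with $M(x)>\lambda$, choose a nearly maximal $r\ge d(x)$ such that $\mu(B(x,r))>\lambda r$. Vitali's lemma gives finitely many such balls $B_i=B(x_i,r_i)$ with the $100B_i$ disjoint and
$$\mu(tB_i)\le t\lambda r_i\quad(t\ge2),\qquad\mu\{M>\lambda\}\le500\lambda\sum r_i.$$
On $100B_i$ we have $d\le2r_i$.

Call $i$ bad if $S(\chi_{2B_i})<\frac12\mu(\chi_{2B_i})$, and let $\Psi$ be the sum of the bad $\chi_{2B_i}$. Applying (b) to the pieces of $1-\Psi$ in the partition at scale $d$ gives $S(1-\Psi)\le\mu(1-\Psi)+C\eta$. By (a), $S(\Psi)\ge\mu(\Psi)-C\eta$. Thus $\sum_{\rm bad}\lambda r_i\le C\eta$.

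If $i$ is not bad, (c) followed by (b) gives $\mu(2B_i+20r_ie_1)\ge\lambda r_i/4$. So $m_i=m1_{100B_i}$ has mass at least $\lambda r_i/4$ on each of $4B_i$ and $4B_i+20r_ie_1$. Its total mass is at most $C\lambda r_i$. By antisymmetry,
$$2\int(x-x_i)\cdot Rm_i(x)\,m_i(x)\,dx=\iint\frac{|P(x-y)|^2}{|x-y|^2}\,m_i(x)m_i(y)\,dx\,dy\ge c\lambda^2r_i^2.$$
Cauchy–Schwarz and (2.2) give $p(m_i)\ge c\lambda^3r_i$. Since $p(m)\ge\sum p(m_i)$, (3.7) follows.

**Conclusion.** Sum (3.7) over dyadic $\lambda\in[\varepsilon,C\varepsilon^{-2}]$ and use (3.6):
$$Y\le C\varepsilon^2+C\varepsilon^2\log(1/\varepsilon)\,Y+o(1).$$
For small $\varepsilon$ this gives $Y+p(m)\le C\varepsilon^2+o(1)$, which contradicts (3.2) and (3.4). ∎

## 4. A density increment

Let $T$ be as in Proposition 4, and let $E=\operatorname{supp}T$. For a ball $B$ of radius $r$ put
$$\theta(B)=\frac1r\sup_{\psi\in\mathcal A(B)}|T(\psi)|,\qquad\mathfrak c(B)=\frac1r\operatorname{cap}(E\cap10B).$$
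Let $D(s)$ be the least constant such that $\theta(B)\le D(s)\mathfrak c(B)$ whenever $\mathfrak c(B)\le s$. It is nondecreasing in $s$. It is finite, because $T$ is bounded and (U4) on lines gives $|F|\le C(\operatorname{diam}F)^{n-1}\operatorname{cap}F$.

Suppose $U_\sigma>1$ on $E\cap10B$ and $U_\sigma(B)\le c$. By (U2) and (U3),
$$U_{\sigma|20B}>\tfrac12\ \text{ on }E\cap10B,\qquad\text{so}\qquad\mathfrak c(B)\le2\sigma(20B)/r.\tag{4.1}$$

**Lemma 6.** There is $A=A(n)\ge2$ such that $D(As)\ge2D(s)$ whenever $s\le A^{-2}$ and $sD(s)\ge1$.

*Proof.* Write $D=D(s)$ and suppose $D(As)<2D$. Choose $B_0$, of radius $r_0$, with $\mathfrak c(B_0)\le s$ and $\theta(B_0)>\frac12D\mathfrak c(B_0)$. Choose $\sigma$ with $U_\sigma>1$ on $E\cap10B_0$ and $\|\sigma\|\le2\mathfrak c(B_0)r_0$. Let
$$\mathcal B_L=\{B:10B\subset10B_0,\ U_\sigma(B)\le Ls\}.$$
For $40L\le A$, (4.1) gives
$$r\theta(B)\le4D\sigma(20B)\qquad(B\in\mathcal B_L).\tag{4.2}$$
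Let $\rho(L)$ be the least constant such that
$$|T(\psi)|\le\rho(L)\big(\sigma(\psi)+L^{-1}\sigma(20B)\big)\qquad(B\in\mathcal B_L,\ 0\le\psi\in\mathcal A(B)).$$
It is nondecreasing in $L$.

We claim that $cD\le\rho(L)\le CD$ for $C\le L\le cA^{1/3}$. For the upper bound, partition $\psi$ at scale $r/L$. The balls $B_j$ involved lie in $\mathcal B_{CL^3}$, and $\|\psi\|_{B_j}\le\inf_{20B_j}\psi+C/L$. Now apply (4.2).

For the lower bound, partition a function in $\mathcal A(B_0)$ at scale $r_0/4$. Write each piece as a difference of nonnegative functions on the doubled ball, which lies in $\mathcal B_C$ by (U1). This gives $\frac14D\|\sigma\|\le r_0\theta(B_0)\le C\rho(L)\|\sigma\|$, proving the claim.

Let $\eta$ be as in Lemma 5. If $A$ is large enough, pigeonholing along $L,L^4,L^{16},\dots$ gives an $L$, larger than any prescribed dimensional constant, such that $L^4\le cA^{1/3}$ and
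$$\rho:=\rho(L^4)\le(1+\eta/2)\rho(L).$$
After changing the sign of $T$ if necessary, choose $B\in\mathcal B_L$, of radius $r$, and $0\le w\in\mathcal A(B)$ with
$$T(w)>(1-\eta)\rho\,\big(\sigma(w)+L^{-1}\sigma(20B)\big).$$
Put
$$\mu=\frac{(w+L^{-1}1_{20B})\sigma}{sL^2},\qquad S=\frac{wT}{\rho sL^2}.$$
We check the conditions of Lemma 5. Note that $\|\mu\|\le40r/L$ and $\mu\ge\sigma|_{20B}/(sL^3)$. So (a) follows from (4.1) and the choice of $w$.

Let $t\le\|\mu\|/\eta\le r/100$ and $U_\mu(x,t)\le1/\eta$. Suppose first that $x\in2B$. By (U2) and (U3), $U_\sigma(x,t)\le sL^3/\eta+CLs\le L^4s$. Thus $B(x,u)\in\mathcal B_{L^4}$ for $t\le u\le r/2$. For $0\le\psi\in\mathcal A(B(x,t))$, the definition of $\rho$ gives
$$|S(\psi)|\le\mu(\psi)+CL^{-3}\mu(B(x,20t)),$$
which implies (b). Also, (4.2) gives
$$\frac ur\,\theta(B(x,u))\le CDs\min(L^4u/r,\ L)\qquad(t\le u\le r/2).\tag{4.3}$$

For (c), split $K=K^{r/10}+(K-K^{r/10})$. The second kernel is smooth at scale $r$. It contributes at most $C\theta(B)\le CDsL$ to $\phi_t*R(wT)$, at every point. For $k=\phi_t*K^{r/10}$, write
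$$k*(wT)(x)=w(x)\,k*T(x)+T\big((w-w(x))\,k(x-\cdot)\big).$$
The first term is bounded by Lemma 1(a). The test function in the second is a sum, over dyadic $u\in[t,r/2]$, of functions in $Cr^{-1}\mathcal A(B(x,u))$. By (4.3),
$$|\phi_t*R(wT)(x)|\le C+CDsL\log L.$$
With $v=10te_1$ and $\psi\in\mathcal A(B(x,t))$, Lemma 1(b) and (4.3) give
$$|T(w\psi(\cdot-v))-T(w\psi)|\le Ct+|T((w(\cdot+v)-w)\psi)|\le Ct(1+DsL).$$
Divide by $\rho sL^2\ge cDsL^2$ and use $Ds\ge1$. This gives (c) for large $L$.

If $x\notin2B$, all these expressions vanish except the contribution of the smooth kernel, so (b) and (c) hold again. This contradicts Lemma 5. ∎

## 5. An extremal tube

It suffices to find $s_0=s_0(n)>0$ such that $D(s_0)\le s_0^{-2}$ for every $T$. Indeed, for a very large ball $B$ with $E\subset\frac12B$ we have $\mathfrak c(B)\le s_0$, and then $|T(1)|=|T(\chi_B)|\le CD(s_0)\operatorname{cap}E$.

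Suppose instead that along a sequence $s\to0$ there are functions $T$ with $D(s)\ge s^{-2}$. From now on $o(1)$ refers to this sequence.

Put $\alpha=\log2/\log A\in(0,1]$. For $\sqrt s\le v\le1$ we have
$$D(vs)\le2v^\alpha D(s).\tag{5.1}$$
If $vsD(vs)\ge1$, this follows by iterating Lemma 6. Otherwise $D(vs)<1/(vs)\le vD(s)$.

Choose $B_0$ and $\sigma$ as at the start of the proof of Lemma 6. Then $D(\mathfrak c(B_0))>D(s)/2$, so $\mathfrak c(B_0)\ge cs$ by (5.1). Replace $T$ by $T/(sD(s))$, and put $\mu=2\sigma/s$ and $\xi=s^{\alpha/2}$. Now $\theta(B_0)\ge c$, $\|\mu\|\le4r_0$, and
$$\|RT\|_\infty\le Cs.\tag{5.2}$$
By (4.1) and (5.1), if $10B\subset10B_0$, $U_\mu(B)\le c/s$ and $u:=\mu(20B)/r\le c$, then
$$\theta(B)\le Cu(u^\alpha+\xi).\tag{5.3}$$

We next obtain a form of (5.3) with constant one. For an interval $I$, let $b_I\ge0$ be a rescaled copy of a fixed bump, supported in the middle half of $I$, with integral $|I|$. For $\varphi\in C_c^\infty(\mathbb R^{n-1})$ put
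$$T_I(\varphi)=|I|^{-1}T(b_I\otimes\varphi).$$
Write $N_r(\varphi)$ for the open $r$-neighbourhood of $\operatorname{supp}\varphi$. Say that $(I,\varphi)$ has *level $L$* if:

* $|I|^k|\nabla^k\varphi|\le1$ for $0\le k\le n$, and $\operatorname{diam}\operatorname{supp}\varphi\le L|I|$;
* the set $Q=I\times N_{4|I|}(\varphi)$ lies in $10B_0$, and $U_\mu(\cdot,|I|)\le L$ on $Q$.

For such a pair let $\tau=\min(|T_I(\varphi)|,1)$ and $u=\mu(Q)/|I|$. If $L\le\log(1/s)$, then
$$\tau\le Cu(u^\alpha+\xi).\tag{5.4}$$
For small $u$ this follows from (5.3) and a partition at scale $|I|/100$. For other $u$ it is trivial.

Let $\nu=1+\alpha/2$. Let $\Lambda(L)$ be the least constant with $\tau\le\Lambda(L)(u^\nu+\sqrt\xi\,u)$ for all pairs of level $L$. For $C\le L\le\log(1/s)$ we have $c\le\Lambda(L)\le C$. The upper bound is (5.4). For the lower bound, take $\psi\in\mathcal A(B_0)$ with $|T(\psi)|\ge cr_0$. Let $\varphi=(2r_0)^{-1}\int\psi\,dx_1$, and let $I$ be the middle half of the projection of $B_0$. Lemma 1(b) gives $|T_I(\varphi)|\ge c$, while $u\le4$.

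By pigeonholing, choose $L=L(s)\to\infty$ with $L^2\le\log(1/s)$ and $\Lambda(L^2)\le(1+o(1))\Lambda(L)$. Choose a pair $(I_0,\varphi_0)$ of level $L$, with associated $Q_0,\tau_0,u_0$, such that
$$\tau_0>(1-o(1))\Lambda(L)(u_0^\nu+\sqrt\xi\,u_0).$$
Comparison with (5.4) shows that $u_0\ge c$. Hence $u_0\approx\tau_0\approx1$.

Replace $T$ by $T/\tau_0$ and $\mu$ by $\mu/u_0$. Translate and rescale so that $I_0=[0,1)$, using the invariance under $T\mapsto r^{n-1}T(r\,\cdot)$, $\mu\mapsto r^{-1}\mu(r\,\cdot)$. Then (5.2) and (5.3) still hold, and
$$\mu(Q_0)=1,\qquad|T_{I_0}(\varphi_0)|\ge1,\qquad U_\mu(\cdot,1)\le CL\ \text{ on }Q_0.$$
Moreover, uniformly over pairs of level $cL^2$,
$$\tau\le u^\nu+o(1).\tag{5.5}$$

## 6. Following the tube

Fix a small $\omega>0$ and set
$$\beta=\omega^\nu,\qquad\eta=\omega^{(1+\nu)/2}.$$
(The constant of Lemma 5 is no longer needed.) Then $\beta/\eta\to0$ and $\eta/\omega\to0$ as $\omega\to0$. We let $s\to0$ after fixing $\omega$, so all $o(1)$ terms are eventually smaller than $\beta$.

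For an interval $I\subset I_0$, define a measure on $\mathbb R^{n-1}$ by
$$\mu_I(F)=|I|^{-1}\mu\big((I\times F)\cap Q_0\big).$$
Let $a_I$ be a coordinatewise median of $\mu_I$, and let $t_I$ be the centre of $I$.

Call $\varphi$ *allowed for $I$* if, with constants independent of $s$ and $I$:

* $|\varphi|\le1$, $|I|^k|\nabla^k\varphi|\le C_\omega$ for $k\le n$, and $\operatorname{diam}\operatorname{supp}\varphi\le C_\omega L|I|$;
* $I\times N_{|I|}(\varphi)\subset Q_0$, and $U_\mu(\cdot,|I|)\le C_\omega L$ on this set.

For such $\varphi$, Lemma 1(b) and (5.2) give
$$T_J(\varphi)=T_I(\varphi)+o(1)\qquad(J\subset3I,\ |J|\ge c_\omega|I|).\tag{6.1}$$
For any fixed $c_\omega\in(0,1)$ we also have
$$\min(|T_I(\varphi)|,1)\le\mu_I\big(N_{c_\omega|I|}(\varphi)\big)^\nu+o(1).\tag{6.2}$$
To see this, split $I$ into a large fixed number of equal intervals. Choose one, $J$, for which the $\mu_J$-measure of this neighbourhood is at most the average. The pair $(J,\varphi)$ has level $C_\omega L\le cL^2$, so (5.5) and (6.1) apply.

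Let $\lambda=2^{-k_0}$ be a small dimensional constant, to be chosen below.

**Lemma 7.** Suppose $\|\mu_I\|\le1+\omega$, and $|T_I(\varphi)|\ge1-2\eta$ for some allowed $\varphi$. Then $\operatorname{dist}(a_I,\operatorname{supp}\varphi)\le\beta|I|$, and
$$\mu_J\big(B'(a_I,\beta|I|)\big)\ge1-3\eta\qquad(J\subset3I\cap I_0,\ \lambda|I|\le|J|\le|I|).\tag{6.3}$$

*Proof.* By (6.2), $\|\mu_I\|\ge1-3\eta$. Fix a coordinate of $\mathbb R^{n-1}$. Among $\lceil2/\omega\rceil$ consecutive strips of width $c\omega\beta|I|$ immediately to the right of the median, one has $\mu_I$-measure at most $\omega$. Split $\varphi$ in two by a cutoff that varies only in the middle third of this strip.

Let $u_-$ be the mass in or to the left of the strip, and $u_+$ the mass in or to the right of it. Then $u_-+u_+\le1+2\omega$, and (6.2) gives
$$1-3\eta\le u_-^\nu+u_+^\nu\le(1+2\omega)\max(u_-,u_+)^{\nu-1}.$$
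Hence $\min(u_-,u_+)\le C\omega$. Since $u_-\ge\frac13$, we get $u_+\le C\omega$.

Repeat this on the left, and in each coordinate. The mass of $\mu_I$ outside $B'(a_I,\beta|I|/8)$ is then at most $C\omega$. Let $\zeta=\chi_{B'(a_I,\beta|I|/2)}$. By (6.2), $|T_I(\varphi(1-\zeta))|\le C\beta$. By (6.1), $|T_J(\varphi\zeta)|\ge1-2\eta-C\beta$. In particular $\varphi\zeta\ne0$, and (6.2) on $J$ gives (6.3). ∎

Call $I$ *tame* if
$$\|\mu_I\|\le1+\omega\qquad\text{and}\qquad U_\mu((t_I,a_I),|I|)\le L/\omega.$$
By Lemma 7, $I_0$ is tame and satisfies (6.3), and $I_0\times B'(a_{I_0},3)\subset Q_0$.

We use the half-open subintervals of $I_0$ obtained by repeated division into $1/\lambda$ equal children. Put $\zeta_I=\chi_{B'(a_I,|I|)}$ and
$$m_I=T_I(\zeta_I),\qquad e_I=\sup\{|T_I(\varphi)|:\varphi\in\mathcal A(B'(a_I,|I|)),\ \varphi(a_I)=0\}.$$
Thus $m_I$ is the charge per unit length of the tube, and $e_I$ measures its higher multipoles.

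Suppose $I$ is tame, satisfies (6.3), and $|a_I-a_{I_0}|\le1$. Then all the test functions in the next three paragraphs are allowed, by (U2).

The mass of $\mu_I$ outside $B'(a_I,\beta|I|)$ is at most $2\omega$. So (6.2) gives
$$|T_I(\varphi)|\le C\beta\quad\text{for allowed }\varphi\text{ vanishing on }B'(a_I,2\beta|I|).\tag{6.4}$$
For $J$ as in (6.3) with $\|\mu_J\|\le1+\omega$, the definition of a median gives
$$|a_J-a_I|\le\sqrt n\,\beta|I|.\tag{6.5}$$

If such a $J$ is a child of $I$, then
$$|m_J-m_I|\le C\beta,\qquad e_I\le\tfrac12e_J+C\beta(1+|m_I|).\tag{6.6}$$
The first bound follows from (6.1) and from (6.4) applied to $\zeta_I-\zeta_J$. For the second, write a competitor for $e_I$ as
$$\varphi=\varphi(1-\zeta_J)+(\varphi-\varphi(a_J))\zeta_J+\varphi(a_J)\zeta_J.\tag{6.7}$$
The first term is covered by (6.4), and $|\varphi(a_J)|\le C\beta$. The middle term vanishes at $a_J$ and lies in $C_0\lambda\,\mathcal A(B'(a_J,|J|))$, with $C_0$ independent of $\lambda$. We choose $\lambda$ so that $C_0\lambda\le\frac12$.

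Call $I$ *polar* if $e_I\ge C_*\beta(1+|m_I|)$, where $C_*$ is a large dimensional constant. By (6.6), tame children of a polar $I$ are polar. If $I$ is polar, choose a competitor $\varphi$ for $e_I$ with $|T_I(\varphi)|\ge C_*\beta/2$. The function
$$\tilde\varphi=(4\beta)^{-1}\varphi\,\chi_{B'(a_I,4\beta|I|)}$$
satisfies $|\tilde\varphi|\le1$ and is allowed. By (6.4), for large $C_*$,
$$|T_I(\tilde\varphi)|\ge1.\tag{6.8}$$

Applying (6.7) to $\varphi_0$, with $J=I_0$, gives $1\le|m_{I_0}|+Ce_{I_0}+C\beta$. Divide $T$ by $\pm\max(1,|m_{I_0}|)$. This preserves (5.2), (5.3) and (5.5), and lets us assume that
$$I_0\text{ is polar}\qquad\text{or}\qquad|m_{I_0}-1|\le C\beta.$$

### The tree

Let $I_0\in\mathcal T$. A child $J$ of a member of $\mathcal T$ belongs to $\mathcal T$ if it is tame and either is polar or satisfies $|m_J-1|\le\eta$.

By induction, every $I\in\mathcal T$ satisfies (6.3) and $|a_I-a_{I_0}|\le C\beta$. Indeed, either $\zeta_I$ or the function in (6.8) is an allowed $\varphi$, supported in $B'(a_I,|I|)$, with $|T_I(\varphi)|\ge1-\eta$. By (6.1), Lemma 7 applies to every tame child. The increments in (6.5) sum geometrically.

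For these functions $|T_I(\varphi)|\le C\|T\|_\infty|I|^{n-1}$, so $\mathcal T$ is finite. By the *leaves* of a tree we mean the children of its members that are not themselves members. The leaves of $\mathcal T$ partition $I_0$.

Let $I,I'\in\mathcal T$. Pass to ancestors of equal length, comparable to $|I|+|I'|+|t_I-t_{I'}|$, that coincide or are adjacent. Then (6.5) gives
$$|a_I-a_{I'}|\le C\beta(|I|+|I'|+|t_I-t_{I'}|).$$
Define $a(t)=\min_{I\in\mathcal T}\big(a_I+C\beta(|I|+|t-t_I|)\big)$ coordinatewise. Then
$$\operatorname{Lip}a\le C\beta,\qquad|a(t)-a_I|\le C\beta|I|\quad(t\in3I,\ I\in\mathcal T).$$
Put $\Phi(t)=(t,a(t))$.

**Lemma 8.** The non-tame leaves of $\mathcal T$ have total length at most $3\eta/\omega+C\omega$.

*Proof.* Every leaf $J$ has $\|\mu_J\|\ge1-3\eta$, by (6.3) for its parent. Also $\sum_J|J|\,\|\mu_J\|=1$. Hence the leaves with $\|\mu_J\|>1+\omega$ have total length at most $3\eta/\omega$.

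On any other non-tame leaf, (6.5) and (U2) give $U_\mu\circ\Phi\ge cL/\omega$. Let $B^*=B(\Phi(0),3)$, so that $\mu(B^*)\le CL$. By (U3), $U_{\mu|B^*}\circ\Phi\ge cL/\omega-CL$ on these leaves. By (U4), their total length is at most $C\omega$. ∎

Every leaf below a polar member of $\mathcal T$ is non-tame. Lemma 8 therefore shows that $I_0$ is not polar, so $|m_{I_0}-1|\le C\beta$.

Let $\mathcal T_1$ be the subtree of non-polar members. A leaf $J$ of $\mathcal T_1$ is of one of three types: non-tame; a polar member of $\mathcal T$; or *deviant*, meaning tame and non-polar with $|m_J-1|>\eta$.

By Lemma 8, the first two types have total length tending to zero with $\omega$. By (6.6), a deviant leaf has generation at least $c\eta/\beta$. In particular, all leaves of $\mathcal T_1$ are as short as we wish.

Thus deviant leaves fill almost all of $I_0$. We finish by showing that this is impossible.

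## 7. The charge along the tube is almost constant

For $I\in\mathcal T_1$ we have $|m_I-1|\le\eta$ and $e_I\le C\beta$. Consequently
$$\Big|T(\psi)-m_I\int\psi\circ\Phi\Big|\le C\beta|I|\qquad\big(t\in I,\ \psi\in\mathcal A(B(\Phi(t),|I|/2))\big).\tag{7.1}$$
Indeed, let $\bar\psi=\int\psi\,dx_1$. Lemma 1(b) gives $T(\psi)=T_I(\bar\psi)+o(1)|I|$. Next, $|T_I(\bar\psi)-m_I\bar\psi(a_I)|\le C|I|e_I$. Finally, $|\bar\psi(a_I)-\int\psi\circ\Phi|\le C\beta|I|$.

On $I_0$ define
$$d(t)=10^{-3}\max_J\big(|J|-\operatorname{dist}(t,J)\big),$$
where $J$ runs over the leaves of $\mathcal T_1$. Let $I(t)$ be the smallest interval of our grid that contains $t$ and has length at least $10^4d(t)$. Leaves meeting $[t-d(t),t+d(t)]$ have length at most $1001d(t)$. So every grid interval of length $|I(t)|$ meeting this segment belongs to $\mathcal T_1$.

Take a one-dimensional partition $\{\psi_j\}$ at scale $d$ on $[\frac1{10},\frac9{10}]$, with centres $t_j$ and radii $d_j=d(t_j)$. Put
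$$g=\sum_jm_{I(t_j)}\psi_j.$$
On that interval, $|g-1|\le\eta$ and $|g'|\le C\eta/d$. We claim that
$$\|g-1\|_{L^2[1/3,2/3]}\ge c\eta.\tag{7.2}$$

Call a leaf *visible* if it attains the maximum defining $d(t)$ for some $t$. The intervals $3J$, with $J$ visible, cover $I_0$. Hence the visible deviant leaves inside $[\frac13,\frac23]$ have total length at least $\frac1{20}$. On a visible $J$ we have $|J|\le10^3d\le2|J|$. So if $\psi_j$ is nonzero somewhere on the middle half of a visible deviant $J$, then $I(t_j)$ is an ancestor of $J$ of comparable length. By (6.6), $|m_{I(t_j)}-m_J|\le C\beta$. Thus $|g-1|\ge\eta/2$ on that middle half, which proves (7.2).

Put $\Delta(x)=d(x_1)+|x'-a(x_1)|$, and define
$$\mathcal N\Psi(t)=\sup\{\Delta(x)^k|\nabla^k\Psi(x)|:\ 0\le k\le n,\ x_1\in I_0,\ |x_1-t|\le10\Delta(x)\}.$$

**Lemma 9.** For smooth $\Psi$ supported in $(\frac15,\frac45)\times B'(a_{I_0},\frac1{10})$,
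$$\Big|T(\Psi)-\int g\cdot(\Psi\circ\Phi)\Big|\le C\beta\int_0^1\mathcal N\Psi.$$

*Proof.* Let $\mathcal N_j=\inf_{|t-t_j|<d_j}\mathcal N\Psi(t)$. Then $\sum d_j\mathcal N_j\le C\int_0^1\mathcal N\Psi$. Put
$$\Psi_j(x)=\psi_j(x_1)\,\chi_{B'(a(t_j),d_j)}(x')\,\Psi(x).$$
By (7.1),
$$\Big|T(\Psi_j)-m_{I(t_j)}\int\psi_j\cdot(\Psi\circ\Phi)\Big|\le C\beta d_j\mathcal N_j.$$
It remains to estimate $T(\Psi_*)$, where $\Psi_*=\Psi-\sum\Psi_j$. This function vanishes where $|x'-a(x_1)|\le d(x_1)/4$.

Let
$$Z_j=\{x\in Q_0:|x_1-t_j|<d_j,\ |x'-a(x_1)|\ge d(x_1)/8\}.$$
This set lies over at most two intervals $I\in\mathcal T_1$ of length $|I(t_j)|$. It avoids their tubes $I\times B'(a_I,\beta|I|)$. So tameness and (6.3) give $\mu(Z_j)\le C\omega d_j$.

Partition $\Psi_*$ at scale $10^{-4}\Delta$. For each ball $B$ involved, of radius $r$, the ball $20B$ lies in $\bigcup Z_j$. If $20B$ meets $Z_j$, then $d_j\le Cr$ and $\|\Psi_*\|_B\le C\mathcal N_j$. In particular $\mu(20B)\le C\omega r$.

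The first coordinate of the centre of $B$ lies in a member of $\mathcal T_1$ of length comparable to $r$. So $U_\mu(B)\le C_\omega L$ by (U2), and (5.3) applies. Therefore
$$|T(\Psi_*)|\le C\omega^\alpha\sum_B\mu(20B)\|\Psi_*\|_B\le C\omega^\alpha\sum_j\mu(Z_j)\mathcal N_j\le C\omega^{1+\alpha}\int_0^1\mathcal N\Psi.$$
Since $\omega^{1+\alpha}\le\beta$, the lemma follows. ∎

Let $\varrho=1/100$, and let $\varepsilon>0$ be small and independent of $\omega$. Write $K_1$ and $K_1^r$ for first components, and put
$$k_v=K_1^\varrho-K_1^{\varepsilon d(v)}.$$
This kernel is smooth, and $|\nabla^jk_v(z)|\le C_\varepsilon(d(v)+|z|)^{-1-j}$. For $f$ supported in $[\frac14,\frac34]$ with $\|f\|_2\le1$, set
$$\Psi(x)=\int k_v(x-\Phi(v))f(v)\,dv.$$
Lemma 1(a) and (5.2) give $|T(\Psi)|\le Cs$.

We claim that $\|\mathcal N\Psi\|_{L^2[0,1]}\le C_\varepsilon$. If $|x_1-t|\le10\Delta(x)$, then
$$d(v)+|x-\Phi(v)|\ge c\,(\Delta(x)+|t-v|).$$
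So the terms of $\mathcal N\Psi(t)$ with $k\ge1$ are bounded by $C_\varepsilon$ times the Hardy–Littlewood maximal function of $f$ at $t$. The same holds for the part of $\Psi(x)$ coming from $|t-v|\le100\Delta(x)$. For the remaining $v$,
$$k_v(x-\Phi(v))=K_1(\Phi(t)-\Phi(v))+O\big(1+\Delta(x)|t-v|^{-2}\big).$$
The claim now follows from (F2) and the $L^2$ bound for the maximal Hilbert transform.

By Lemma 9 and duality, the function
$$v\longmapsto\int k_v(\Phi(t)-\Phi(v))\,g(t)\,dt$$
has norm at most $C_\varepsilon\beta$ in $L^2[\frac14,\frac34]$.

Replacing $\Phi(t)-\Phi(v)$ by $(t-v)e_1$ changes this function by at most $C\beta$ in $L^2$. Indeed, for $\varepsilon d(v)<|t-v|<\varrho/4$ the difference of the kernels is the one in (F2). Elsewhere the difference is $O(\beta/|t-v|)$, and it vanishes unless $|t-v|$ is comparable to $\varepsilon d(v)$ or to $\varrho$.

By oddness and $|g'|\le C\eta/d$,
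$$\Big|\,\mathrm{p.v.}\!\int K_1^{\varepsilon d(v)}((t-v)e_1)\,g(t)\,dt\Big|\le C\varepsilon\eta.$$
Let $H$ be principal value convolution on $\mathbb R$ with $K_1^\varrho(te_1)$. Since $H1=0$, we have proved
$$\|H(g-1)\|_{L^2[1/4,3/4]}\le C_\varepsilon\beta+C\varepsilon\eta.\tag{7.3}$$

The kernel of $H$ is supported in $[-\varrho,\varrho]$, equals $1/t$ near $0$, and is smooth elsewhere. Its Fourier multiplier is therefore bounded, and differs from that of $\mathrm{p.v.}\,1/t$ by a rapidly decreasing function. Hence
$$\mathrm{Id}+\pi^{-2}H^2$$
is convolution with a fixed smooth function $\vartheta$ supported in $[-2\varrho,2\varrho]$.

For $v\in[\frac13,\frac23]$, apply both Lemma 9 and (7.1), with $I=I_0$, to the function $\vartheta(v-x_1)\chi_{B'(a_{I_0},\varrho)}(x')$. Since $|m_{I_0}-1|\le C\beta$, we get $|\vartheta*(g-1)(v)|\le C\beta$. Together with (7.2) and (7.3), this gives
$$c\eta\le\|g-1\|_{L^2[1/3,2/3]}\le C_\varepsilon\beta+C\varepsilon\eta.$$

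Choose $\varepsilon$ small, then $\omega$ small, and finally $s$ small. Since $\beta/\eta\to0$ as $\omega\to0$, this is a contradiction. Proposition 4 is proved, and with it the Theorem and the Corollary. ∎
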